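\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\EE}{{\mathbb E}}

\title{The Erd\H os-Gy\'arf\'as function $f(n,4,3)$ is superlogarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1997, Erd\H os and Gy\'arf\'as studied the minimum number $f(n,4,3)$ of colors in an edge-coloring of $K_n$ in which every $K_4$ receives at least three colors. Mubayi showed that $f(n,4,3)\leq 2^{O(\sqrt{\log n})}$, and Fox and Sudakov showed that $f(n,4,3)=\Omega(\log n)$. Conlon, Fox, and Sudakov posed the problem of proving a superlogarithmic lower bound. In this note, we solve their problem by showing that $f(n,4,3)\geq(\log n)^{10/9-o(1)}$. We also prove that if every color class is required to have bounded VC-dimension, then the number of colors needed is $2^{(\log n)^{1/2+o(1)}}$.
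\end{abstract}

\section{Introduction}

Label the vertices of $K_{2^m}$ by the binary strings of length $m$, and color each edge by the first position in which its endpoints differ. This coloring uses $m$ colors and has no monochromatic triangle. The Schur-Erd\H os problem, which goes back to~\cite{S}, asks whether its size is optimal up to a constant factor in the exponent. Fox, Pach, and Suk proved that it is, first among semi-algebraic colorings~\cite{FPSsa} and then among colorings of bounded VC-dimension~\cite{FPS}. In general it is not: a recent construction of OpenAI gives triangle-free $m$-colorings with a superexponential number of vertices (see Steiner~\cite{St26} for an account and an extension to odd cycles). Thus, excluding monochromatic triangles permits more than exponential growth. Which local conditions force less than exponential growth?
\smallskip

The first candidate is easy to spot. In the binary coloring, the strings $00,01,10,11$, followed by any common suffix, span only two colors. If we forbid this, then the only known colorings are of quasi-polynomial size in the number of colors, but until now exponential size had not been ruled out. We rule it out here, with no restriction on the coloring.
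\smallskip

To state the problem, let a \emph{$(p,q)$-coloring} be an edge-coloring of a complete graph in which any $p$ vertices span at least $q$ colors. Let $f(n,p,q)$ be the smallest number of colors in a $(p,q)$-coloring of $K_n$. This function was introduced by Erd\H os and Shelah, and was studied systematically by Erd\H os and Gy\'arf\'as~\cite{EG}. Estimating $f(n,3,2)$ is the Schur-Erd\H os problem, and the next case is $f(n,4,3)$. Here the best known bounds are
$$\Omega(\log n)\leq f(n,4,3)\leq 2^{O(\sqrt{\log n})}.$$
The upper bound is due to Mubayi~\cite{Mu98}. The lower bound was proved by Fox and Sudakov~\cite{FS08} in 2008, improving a bound of $\Omega(\log n/\log\log\log n)$ due to Kostochka and Mubayi~\cite{KM08}. Conlon, Fox, and Sudakov~\cite{CFS} raised the following problem in their survey of graph Ramsey theory.

\begin{problem}\label{prob}
Show that $f(n,4,3)=\omega(\log n)$.
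\end{problem}

It will be convenient to forbid a single configuration. We say that two disjoint edges are \emph{linked} if the four edges between them all have the same color. A coloring is \emph{good} if linked edges always have distinct colors. Two linked edges of the same color form a $K_4$ with at most two colors, so every $(4,3)$-coloring is good. Our main result solves Problem~\ref{prob}, and gains a power of $\log n$.

\begin{theorem}\label{main}
If $m\geq 2$ and $K_n$ has a good $m$-coloring, then $\log n=O\big(m^{9/10}(\log m)^{13/10}\big)$. In particular,
$$f(n,4,3)=\Omega\left(\frac{(\log n)^{10/9}}{(\log\log n)^{13/9}}\right).$$
\end{theorem}

The same lower bound follows for two related functions. The first is $f(n,p,p-1)$ for any fixed $p\geq 4$, which is subpolynomial by a theorem of Conlon, Fox, Lee, and Sudakov~\cite{CFLS1}. Indeed, given a $(p,p-1)$-coloring with $m$ colors, pass $p-4$ times to the largest monochromatic neighborhood of a vertex. For large $n$, at least $n/(2m)^{p-4}$ vertices remain, and they induce a $(4,3)$-coloring. The second is the smallest number of colors needed so that every $K_4$ contains some color an odd number of times. This quantity arises in Alon's work on graph-codes~\cite{Al24}, and the known lower bound was again $\Omega(\log n)$; see~\cite{Ve25,Zh26}. Such a coloring is good, because two linked edges of the same color span a $K_4$ in which every color occurs an even number of times.
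\smallskip

Under a hypothesis in the spirit of~\cite{FPS}, we can nearly determine the answer. The \emph{VC-dimension} of a set system $\mathcal F$ is the largest size of a set $S$ all of whose subsets have the form $A\cap S$ with $A\in\mathcal F$. The VC-dimension of a graph is that of the system of its vertex neighborhoods. In~\cite{FPS}, the neighborhoods in all colors together are assumed to have bounded VC-dimension. We only need this for each color separately.

\begin{theorem}\label{vc}
Let $d\geq 1$ and $m\geq 2$. If $K_n$ has a good $m$-coloring in which every color class has VC-dimension at most $d$, then $\log n=O(d\log^2 m)$. On the other hand, for every large $m$, there is a $(4,3)$-coloring of $K_n$ with at most $m$ colors and $\log n=\Omega(\log^2 m/\log\log m)$, in which every color class has VC-dimension at most $1$.
\end{theorem}

For comparison, semi-algebraic $(4,3)$-colorings of bounded complexity need a polynomial number of colors~\cite{FPSsa}.
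\smallskip

The proof of Theorem~\ref{main} starts, as do the proofs in~\cite{KM08,FS08}, with dependent random choice and the fact that a common monochromatic neighborhood of a set misses every color spanned by that set. If we can find $t$ vertices that span $\binom t2$ colors, this eliminates colors quickly. The new part of the argument deals with colorings that have no such set, of which the binary coloring is an example. We show that they contain a tall binary tree with only a few colors on each level, and that such a tree forces two linked edges of the same color. The result on trees is proved in Section~\ref{sec2}. Sections~\ref{pf} and~\ref{pfvc} contain the proofs of Theorems~\ref{main} and~\ref{vc}.
\smallskip

Throughout, logarithms are in base 2, an $m$-coloring uses at most $m$ colors, and all implied constants are absolute unless a parameter has been fixed.

\section{A lemma on trees}\label{sec2}

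A \emph{tree} of height $h$ and \emph{type} $\sigma=(C_1,\ldots,C_h)$, where the $C_j$ are sets of colors, is a set of $2^h$ vertices labeled bijectively by $\{0,1\}^h$, with the following property. If the labels of two vertices first differ in position $j$, then the color of the edge between them belongs to $C_j$. We write $|\sigma|=h$. The tree and its type have \emph{width at most $P$} if $|C_j|\leq P$ for all $j$. A single vertex is a tree of height $0$.

Let $U_1,\ldots,U_M$ be disjoint vertex sets, and let $x_i,x_i'\in U_i$, where we allow $x_i=x_i'$. We say that these $M$ pairs are \emph{aligned} if, for all $i\neq k$, the edges between $\{x_i,x_i'\}$ and $\{x_k,x_k'\}$ have a single color, which may depend on $i$ and $k$.

\begin{lemma}\label{aligned}
Let $U_1,\ldots,U_M$ be disjoint nonempty vertex sets such that at most $P$ colors occur between any two of them. If all the vertices $x_i,x_i'\in U_i$ are chosen uniformly and independently, then the pairs are aligned with probability at least $P^{-3\binom M2}$.
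\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=1$ being trivial. Let $x,x'\in U_M$, and let $s=(s_1,\ldots,s_{M-1})$ be a sequence in which $s_i$ is one of the colors occurring between $U_i$ and $U_M$. There are at most $P^{M-1}$ such sequences. Let $U_i'$ be the set of vertices of $U_i$ joined to both $x$ and $x'$ in color $s_i$, and put
$$\beta(x,x',s)=\prod_{i<M}\frac{|U_i'|}{|U_i|}.$$
Given $x_M=x$ and $x_M'=x'$, the probability that $x_i,x_i'\in U_i'$ for all $i<M$ is $\beta(x,x',s)^2$. These events are disjoint for different $s$. Applying the induction hypothesis to $U_1',\ldots,U_{M-1}'$, we see that the pairs are aligned with probability at least
$$P^{-3\binom{M-1}2}\,\EE_{x,x'}\sum_s\beta(x,x',s)^2.$$
Now $\EE_{x,x'}\sum_s\beta(x,x',s)$ is the probability that $x$ and $x'$ send the same sequence of colors to a random element of $U_1\times\cdots\times U_{M-1}$. Once this element is fixed, the two sequences are independent and identically distributed, so the probability is at least $P^{-(M-1)}$. By the Cauchy-Schwarz inequality,
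$$\EE_{x,x'}\sum_s\beta(x,x',s)^2\geq P^{-(M-1)}\Big(\EE_{x,x'}\sum_s\beta(x,x',s)\Big)^2\geq P^{-3(M-1)},$$
which completes the induction.
\end{proof}

We use Lemma~\ref{aligned} to bound the height of a tree in terms of its width alone.

\begin{lemma}\label{height}
Let $P\geq 2$ be an integer. In a good coloring, every tree of width at most $P$ has height less than $100P\log P$.
\end{lemma}

\begin{proof}
Let the tree have type $(C_1,\ldots,C_h)$, and let $M=2^r$ be the power of $2$ with $8P\leq M<16P$. Since $r<4+\log P\leq 4P\log P$, we may assume that $L=h-r$ is positive. Partition the tree into $U_1,\ldots,U_M$ according to the first $r$ bits of the labels. At most $P$ colors occur between any two parts. For $0\leq j\leq L$, a \emph{$j$-cell} is a set consisting of all the vertices whose labels begin with a given string of length $r+j$.

For $\mathbf j=(j_1,\ldots,j_M)\in\{0,\ldots,L\}^M$, consider the following experiment. Independently for each $i$, choose a $j_i$-cell in $U_i$ uniformly at random, and then choose $x_i$ and $x_i'$ uniformly and independently from that cell. Let $N(\mathbf j)$ be the probability that the resulting pairs are aligned.

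We claim that $N(\mathbf j)$ is nondecreasing in each coordinate $j_i$. Fix all pairs other than the $i$th. We may assume that they are aligned among themselves, as otherwise they contribute nothing. For a sequence of colors $s=(s_k)_{k\neq i}$, let $A_s$ be the set of vertices of $U_i$ that are joined in color $s_k$ to both $x_k$ and $x_k'$, for every $k\neq i$. The $M$ pairs are aligned if and only if $x_i$ and $x_i'$ lie in the same set $A_s$. This has probability
$$\sum_s\EE_Q\left(\frac{|A_s\cap Q|}{|Q|}\right)^2,$$
where $Q$ is a random $j_i$-cell in $U_i$. If $j_i<L$, then each $j_i$-cell is the union of two $(j_i+1)$-cells of equal size, so the claim follows by convexity.

Write $N_j=N(j,\ldots,j)$. Fix $j<L$ and perform the experiment with $\mathbf j=(j,\ldots,j)$. We say that the $i$th pair \emph{splits} if $x_i$ and $x_i'$ lie in different $(j+1)$-cells. In that case, $x_ix_i'$ is an edge with color in $C_{r+j+1}$. If the pairs are aligned, then any two pairs that split are linked edges, and hence have distinct colors. Therefore, whenever the pairs are aligned, at least $M-P$ of them do not split.

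Let $I\subset[M]$ have size $M-P$. The probability that no pair with index in $I$ splits is $2^{-|I|}$. Conditioned on this event, we are performing the experiment with $j_i=j+1$ for $i\in I$ and $j_i=j$ for $i\notin I$. By the claim, the conditional probability that the pairs are aligned is at most $N_{j+1}$. Taking a union bound over $I$, and using $P\leq M/8$, we obtain
$$N_j\leq\binom MP2^{-(M-P)}N_{j+1}\leq(8e)^{M/8}\,2^{-7M/8}N_{j+1}\leq 2^{-M/4}N_{j+1}.$$
This holds for every $j<L$. Since $N_L\leq 1$, Lemma~\ref{aligned} gives
$$P^{-3\binom M2}\leq N_0\leq 2^{-LM/4}.$$
Hence $L\leq 6M\log P<96P\log P$, and $h=r+L<100P\log P$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

A \emph{rainbow} $K_t$ is a set of $t$ vertices spanning $\binom t2$ distinct colors. The main step is the following theorem, in which the dependence on the number of colors is only polylogarithmic.

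\begin{theorem}\label{norainbow}
Let $t\geq 3$ and $m\geq 2$. If $K_n$ has a good $m$-coloring with no rainbow $K_t$, then
$$\log n=O(t^9\log^2t\,\log^2m).$$
\end{theorem}

We first find two large sets between which almost all edges use only a few colors. The proof is a greedy embedding argument of the kind introduced by Erd\H os and Hajnal~\cite{EH}.

\begin{lemma}\label{pair}
Let $t\geq 3$, $m\geq 2$, and $0<\varepsilon<1$. Let $S$ be a set of at least $t$ vertices in an $m$-coloring with no rainbow $K_t$. Then there are disjoint sets $X,Y\subset S$, each of size at least $(\varepsilon/m^3)^t|S|$, and a set $C$ of at most $\binom t2$ colors, such that every vertex of $X$ sends at most $\varepsilon|Y|$ edges with color outside $C$ to $Y$.
\end{lemma}

\begin{proof}
Take disjoint sets $W_1,\ldots,W_t\subset S$, each of size at least $|S|/(2t)$. We try to build a rainbow $K_t$ one vertex at a time, shrinking these sets as we go. At the start of step $i$, we have vertices $x_1,\ldots,x_{i-1}$, sets $W_i,\ldots,W_t$, and distinct colors $c_{ab}$, for $a<i$ and $a<b\leq t$, such that
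\begin{enumerate}
\item the edge $x_ax_b$ has color $c_{ab}$ for $a<b<i$,
\item all edges from $x_a$ to $W_b$ have color $c_{ab}$ for $a<i\leq b$, and
\item $|W_b|\geq(\varepsilon/m)^{i-1}|S|/(2t)$ for $b\geq i$.
\end{enumerate}
In step $i<t$, for each $x\in W_i$, we try to choose $c_{i,i+1},\ldots,c_{it}$ in turn. The color $c_{ib}$ must differ from all colors chosen before it, and $x$ must have at least $\varepsilon|W_b|/m$ neighbors of color $c_{ib}$ in $W_b$. If this succeeds for some $x$, we set $x_i=x$, replace each $W_b$ with $b>i$ by the corresponding set of neighbors, and go on to step $i+1$.

We cannot reach step $t$, since any vertex of $W_t$ would then complete a rainbow $K_t$. Hence there is a step $i<t$ in which the attempt for every $x\in W_i$ gets stuck, after producing a list $c_{i,i+1},\ldots,c_{i,b-1}$, which may be empty. There are at most $m^t$ possible lists. Let $X\subset W_i$ be a set of at least $|W_i|/m^t$ vertices with the same list, and hence the same $b$. Let $Y=W_b$, and let $C$ consist of the colors on this list and those chosen in earlier steps.

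Every $x\in X$ has fewer than $\varepsilon|Y|/m$ neighbors in $Y$ in each color outside $C$, and so at most $\varepsilon|Y|$ such neighbors in total. The bounds on $|X|$ and $|Y|$ follow from property 3 and the inequality $2t\leq m^t$.
\end{proof}

The next observation will allow us to avoid the exceptional edges. A property of sets is \emph{increasing} if it is preserved by adding elements.

\begin{observation}\label{clean}
Given a finite set $Y$ and at most $\Lambda$ increasing properties of its subsets, there is a set $Y'\subset Y$ with $|Y'|\geq|Y|/2$ such that each of the properties that holds for $Y'$ still holds after the removal of any set of at most $|Y|/(2\Lambda)$ elements.
\end{observation}

\begin{proof}
Starting with $Y$, as long as one of the properties holds and can be destroyed by removing at most $|Y|/(2\Lambda)$ elements, remove them. A property that has been destroyed never returns, so there are at most $\Lambda$ removals.
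\end{proof}

\begin{proof}[Proof of Theorem~\ref{norainbow}]
Set
$$P=\binom t2,\qquad \ell=\lceil 100P\log P\rceil,\qquad \Lambda=m^{2P\ell},\qquad \Gamma=2(m^3\Lambda^2)^t.$$
For a vertex set $S$, let $T(S)$ be the set of all types $\sigma$ of width at most $P$ such that $S$ contains a tree of type $\sigma$. By Lemma~\ref{height}, every such type has $|\sigma|<\ell$. There are at most $(m+1)^P\leq m^{2P}$ sets of at most $P$ colors, so the number of types of width at most $P$ and height less than $\ell$ is at most $\Lambda$. Note also that $\Lambda\geq 4^{\ell}$.

We count types by adapting Pajor's proof of the Sauer-Shelah lemma~\cite{Pa85}. For an integer $i\geq 0$, define
$$w_i(S)=\sum_{\sigma\in T(S)}\binom{i}{|\sigma|}.$$
We will show by induction on $i$ that
\begin{equation}\label{count}
w_i(S)\geq 2^i\quad\text{whenever}\quad|S|\geq\Gamma^i.
\end{equation}
For $i=0$, this holds because a single vertex is a tree of height $0$.

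Now let $|S|\geq\Gamma^{i+1}$. Apply Lemma~\ref{pair} with $\varepsilon=\Lambda^{-2}$ to obtain $X$, $Y$, and $C$, where $|X|,|Y|\geq 2\Gamma^i$. Then apply Observation~\ref{clean} to $Y$, with one property for each type $\sigma$ of width at most $P$ and height less than $\ell$, namely that of containing a tree of type $\sigma$. This gives $Y'\subset Y$ with $|Y'|\geq\Gamma^i$.

Suppose that $\sigma=(C_1,\ldots,C_h)$ belongs to $T(X)\cap T(Y')$, and fix a tree of type $\sigma$ in $X$. The number of vertices of $Y$ joined to some vertex of this tree in a color outside $C$ is at most
$$2^{\ell}\Lambda^{-2}|Y|\leq\frac{|Y|}{2\Lambda}.$$
After we remove these vertices, $Y'$ still contains a tree of type $\sigma$. All edges between the two trees have their color in $C$, so together they form a tree of type $(C,C_1,\ldots,C_h)$. Thus, placing $C$ in front of a type is an injection from $T(X)\cap T(Y')$ to $T(S)$ that increases the height by one. Since $T(S)$ also contains $T(X)\cup T(Y')$, Pascal's identity gives
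\begin{align*}
w_{i+1}(S)&=\sum_{\sigma\in T(S)}\binom{i}{|\sigma|}+\sum_{\sigma\in T(S)}\binom{i}{|\sigma|-1}\\
&\geq\sum_{\sigma\in T(X)\cup T(Y')}\binom{i}{|\sigma|}+\sum_{\sigma\in T(X)\cap T(Y')}\binom{i}{|\sigma|}\\
&=w_i(X)+w_i(Y')\geq 2^{i+1}.
\end{align*}
This proves (\ref{count}).

Finally, let $i$ be the largest integer with $\Gamma^i\leq n$. By the binomial theorem, $\binom ih\leq 3^h(4/3)^i$ for every $h$. Applying (\ref{count}) to the whole vertex set, we get
$$2^i\leq\Lambda\,3^{\ell}(4/3)^i\leq\Lambda^2(4/3)^i,$$
and so $i\leq 4\log\Lambda$. Therefore,
$$\log n<(i+1)\log\Gamma=O(t\log^2\Lambda).$$
Since $\log\Lambda=O(t^4\log t\,\log m)$, the theorem follows.
\end{proof}

It remains to deal with rainbow cliques. We need a standard form of dependent random choice (see~\cite{FS11}), and include its proof to fix the parameters.

\begin{lemma}\label{drc}
Let $t\geq 1$, $m\geq 2$, and $n\geq(2m)^2$. In every $m$-coloring of $K_n$, there are a color $a$ and a set $U$ of at least $\sqrt n-1$ vertices such that any $t$ vertices of $U$ have at least $(2m)^{-4t}n$ common neighbors in color $a$.
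\end{lemma}

\begin{proof}
Let $\alpha=1/(2m)$, and let $a$ be a color whose graph has average degree at least $(n-1)/m\geq\alpha n$. Put $h=\lfloor\log n/(2\log(2m))\rfloor$. Then $h\geq 1$ and $n^{-1/2}\leq\alpha^h\leq n^{-1/4}$. Choose $h$ vertices uniformly and independently, and let $U_0$ be their common neighborhood in color $a$. By convexity, $\EE|U_0|\geq\alpha^hn\geq\sqrt n$.

A $t$-set with fewer than $\alpha^{4t}n$ common neighbors in color $a$ lies in $U_0$ with probability at most $\alpha^{4th}\leq n^{-t}$. Hence the expected number of such sets in $U_0$ is at most $1$. Removing one vertex from each of them leaves a set of expected size at least $\sqrt n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a good $m$-coloring of $K_n$ and an integer $t\geq 3$. We construct vertex sets $V_0\supset V_1\supset\cdots$, where $V_0$ is the whole vertex set. If $|V_i|<(2m)^2$, we stop. Otherwise, apply Lemma~\ref{drc} within $V_i$ to obtain a color $a$ and a set $U$. If $U$ contains no rainbow $K_t$, we stop. If it contains one, let $V_{i+1}$ be the set of common neighbors of its vertices in color $a$ within $V_i$, so that
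$$|V_{i+1}|\geq(2m)^{-4t}|V_i|.$$
Every edge inside $V_{i+1}$ is linked to every edge of the rainbow $K_t$. Since the coloring is good, none of the $\binom t2$ colors of this clique appears inside $V_{i+1}$.

The number of colors present therefore drops by at least $\binom t2$ in each step, and the process stops at some $i\leq m/\binom t2$. At that point, either $|V_i|<(2m)^2$, or Theorem~\ref{norainbow} applies to a set of at least $\sqrt{|V_i|}-1$ vertices. In both cases, $\log|V_i|=O(t^9\log^2t\,\log^2m)$. Consequently,
$$\log n\leq\frac{8m\log(2m)}{t-1}+O(t^9\log^2t\,\log^2m).$$
Taking $t=\max\{3,\lceil(m/\log^3m)^{1/10}\rceil\}$ gives $\log n=O(m^{9/10}(\log m)^{13/10})$.

To deduce the bound on $m=f(n,4,3)$, we may assume that $m\leq\log^2n$. Then $\log m\leq 2\log\log n$, and the bound follows by solving for $m$.
\end{proof}

\section{Proof of Theorem \ref{vc}}\label{pfvc}

As in~\cite{FPS}, we use the packing lemma of Haussler~\cite{H95}.

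\begin{lemma}\label{packing}
Let $0<\eta\leq 1$, and let $\mathcal F$ be a system of subsets of an $N$-element set with VC-dimension at most $d$. If the symmetric difference of any two members of $\mathcal F$ has at least $\eta N$ elements, then $|\mathcal F|\leq e(d+1)(2e/\eta)^d$.
\end{lemma}

\begin{proof}[Proof of the upper bound]
Let $S$ be a set of $N\geq 2$ vertices. We will find a subset of $S$ of size at least $m^{-O(d)}N$ that spans at most half as many colors as $S$. This suffices, since after at most $\log m+1$ such steps we are left with a single vertex.

Choose a color $a$ with average degree at least $N/(2m)$ in $S$, and write $N_a(v)$ for the neighborhood of $v$ in color $a$ within $S$. At least $N/(4m)$ vertices $v\in S$ satisfy $|N_a(v)|\geq N/(4m)$. Let $\eta=1/(16m^2)$, and take a maximal set of such vertices whose neighborhoods pairwise differ in at least $\eta N$ elements. By Lemma~\ref{packing}, this set has size $m^{O(d)}$. By maximality and the pigeonhole principle, it contains a vertex $v$ for which
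$$X=\{x\in S:|N_a(x)\triangle N_a(v)|<\eta N\}$$
has size at least $m^{-O(d)}N$. Let $Y=N_a(v)$. Apply Observation~\ref{clean} to $Y$ with $\Lambda=m$ and one property for each color, namely that of spanning an edge of that color. We obtain $Y'\subset Y$ with $|Y'|\geq N/(8m)$.

Suppose that some color appears both on an edge $xx'$ inside $X$ and inside $Y'$. At most $2\eta N\leq|Y|/(2m)$ vertices of $Y$ fail to be joined to both $x$ and $x'$ in color $a$. After we remove them, $Y'$ still spans an edge of the same color as $xx'$. The two edges are linked, a contradiction. Hence $X$ and $Y'$ span disjoint sets of colors, and one of them is the required subset.
\end{proof}

\begin{proof}[Proof of the lower bound]
We refine Mubayi's coloring~\cite{Mu98}, in the form given in~\cite{CFLS2}. Let $b\geq 2$ and $s=\lceil b/\log b\rceil$. The vertices are the sequences $x=(x_1,\ldots,x_s)$ of $s$ \emph{blocks}, each a binary string of length $b$. Given distinct vertices $x$ and $y$, let $i$ be the first index with $x_i\neq y_i$, and name the vertices so that $x_i$ precedes $y_i$ lexicographically. The color of $xy$ records
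\begin{enumerate}
\item the pair $(x_i,y_i)$, and
\item for each $j\in[s]$, either the fact that $x_j=y_j$, or else the first position in which $x_j$ and $y_j$ differ, together with the bit of $x_j$ in that position.
\end{enumerate}
There are $2^{bs}\geq 2^{b^2/\log b}$ vertices and at most $4^b(2b+1)^s=2^{O(b)}$ colors. Taking $b$ to be a suitably small multiple of $\log m$ gives the required parameters.

Each color prescribes certain bits of $x$ and certain bits of $y$, and requires $x$ and $y$ to agree on a fixed set of positions. Its graph is therefore a vertex-disjoint union of complete bipartite graphs and isolated vertices. Any two neighborhoods in such a graph are equal or disjoint, so its VC-dimension is at most $1$.

It remains to check that any four vertices span at least three colors. Note that the color of an edge determines the index $i$ above, which we call the \emph{index} of the edge. There is no monochromatic triangle, since every color class is bipartite. Let $i$ be the first block in which the four vertices do not all agree. If they take at least three values in this block, then the edges of index $i$ already have at least three colors. If three of the vertices agree in this block, then they span at least two colors of larger index, and an edge to the fourth vertex gives a third color.

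Otherwise, the four vertices form two pairs $\{x,x'\}$ and $\{y,y'\}$, each agreeing in block $i$. The edges between the pairs have index $i$, while $xx'$ and $yy'$ have larger index. We are done unless $xx'$ and $yy'$ have the same color. In that case, they have the same index $j$, and $\{x_j,x_j'\}=\{y_j,y_j'\}$. Then $x$ agrees in block $j$ with exactly one of $y$ and $y'$, so $xy$ and $xy'$ have different colors, and again there are three colors.
\end{proof}

\section{Concluding remarks}

We have shown that a $(4,3)$-coloring with $m$ colors has at most $2^{m^{9/10+o(1)}}$ vertices. This does not determine the order of $f(n,4,3)$, and the gap to Mubayi's construction remains large. The argument also gives no improvement of Schur's factorial upper bound for triangle-free colorings.

The exponent $10/9$ is unlikely to be the limit of the method. However, $t$ vertices span at most $\binom t2$ colors, so the proof in Section~\ref{pf} cannot give more than $(\log n)^2$. The same barrier appears in a more restrictive problem. For $m$-colorings in which the union of any two color classes is $3$-colorable, Conlon, Fox, Lee, and Sudakov~\cite{CFLS2} proved that $n\leq 2^{O(\sqrt{m\log m})}$, and every such coloring is a $(4,3)$-coloring.

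Theorem~\ref{vc} shows that a $(4,3)$-coloring of $K_n$ with a polylogarithmic number of colors must have a color class of VC-dimension $(\log n)^{1-o(1)}$, close to the largest possible value $\log n$. We expect that no such coloring exists for large $n$.

\begin{conjecture}
There is a constant $c>0$ such that $f(n,4,3)\geq 2^{(\log n)^c}$ for all sufficiently large $n$.
\end{conjecture}

\end{document}
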